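# Banach spaces on which compact operators do not factor

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Write $\mathcal K(X)$ for the compact operators on a Banach space $X$, and $\mathcal A(X)$ for the norm closure of the finite-rank operators. For a Banach algebra $\mathfrak A$, let $\mathfrak A^{[m]}$ be the range of the multiplication map $\mathfrak A\widehat\otimes\cdots\widehat\otimes\,\mathfrak A\to\mathfrak A$ with $m$ factors. It is a Banach space in the quotient norm $\|\cdot\|_{[m]}$. Its closure in $\mathfrak A$ is the closed span of the $m$-fold products.

**Previous results.** Grønbæk asked whether $\mathcal A(X)^{[2]}=\mathcal A(X)$ for every $X$. This holds if $X$ has the bounded approximation property, and in several other cases listed in [Gr2, Examples 2.3].

Pisier [P] gave a counterexample. He showed that equality fails whenever $X$ has cotype $q>2$, contains $\ell_q$, and has a dual that is a GT-space of cotype 2. Such spaces are not K-convex, so they are not superreflexive. By the recent preprint [O], in the real case they all fail the approximation property (AP).

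Pisier left open whether $\mathcal K(X)^{[2]}\ne\mathcal K(X)$ can occur. Tylli and Wirzenius [TW] have since constructed subspaces of $\ell_p$ and $c_0$ for which $\mathcal K(X)/\mathcal A(X)$ is non-nilpotent or has non-trivial closed ideals. I know of no earlier answer to Pisier's question, and of no counterexample to Grønbæk's question that is reflexive or has the AP.

**New results.** Scalars may be real or complex.

**Theorem A.** *Consider any one of the following classes:*

*(a) closed subspaces of $\ell_p$, for a given $2<p<\infty$;*

*(b) closed subspaces of $c_0$;*

*(c) separable superreflexive spaces of type $2$ and of cotype $2+\varepsilon$ for every $\varepsilon>0$.*

*The class contains a space $X$ with all of the following properties.*

*(i) For every $m\ge1$, the quotient $\overline{\mathcal K(X)^{[m]}}\big/\overline{\mathcal K(X)^{[m+1]}}$ is infinite-dimensional.*

*(ii) For every $m\ge1$, $\mathcal A(X)^{[m+1]}\ne\mathcal A(X)^{[m]}$.*

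*(iii) $\mathcal A(X)\not\subset\mathcal K(X)^{[2]}$.*

**Theorem B.** *There is a closed subspace $W$ of $c_0$ with the approximation property such that $\mathcal K(W)^{[m+1]}\ne\mathcal K(W)^{[m]}$ for every $m\geq1$. Here $\mathcal K(W)=\mathcal A(W)$.*

Pisier's conclusion is the case $m=1$ of (ii), now obtained in superreflexive spaces. Part (i) answers his question in a strong form: the product map $\mathcal K(X)\widehat\otimes\mathcal K(X)\to\mathcal K(X)$ need not even have dense range. Theorem B shows that the surjectivity hypothesis imposed on spaces with the AP in [Gr1, Example 2.3] cannot be dropped.

The results are sharp in several respects.

- Cotype 2 is impossible in (c), by Kwapień's theorem.
- The space $W$ cannot be reflexive, since reflexive spaces with the AP have the metric AP.
- Property (i) is impossible under the AP, since $\mathcal A(X)^{[2]}$ is always dense in $\mathcal A(X)$.

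Taking adjoints gives Theorem A for quotients of $\ell_p$, $1<p<2$. Subspaces of $\ell_p$ with $p<2$ are not treated here.

**Method and credit.** We link finite-dimensional blocks so that the normalized traces of any operator on consecutive blocks are close, following the trace method of Enflo [E] and Davie [D]. On a sparse set of blocks we also force these traces to be almost multiplicative. Rescaled limits of the traces then define a homomorphism into triangular matrices, which sends compact operators to strictly triangular matrices without annihilating them.

The use of random spaces with few operators goes back to Gluskin [Gl] and Szarek [S2], and Mankiewicz [Ma] used such spaces to construct characters on algebras of operators. Our block norms are modelled on Rosenthal's [R]. Lemma 3 is a Gordon–Lewis argument [GL]. Section 7 uses a space of convergent sequences as in [JO], renormed in the spirit of [FJ].

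## 2. Notation

Fix exponents $p_l$ and $r$ according to the case of Theorem A:

(a) $p_l=r=p$;  (b) $p_l=r=\infty$;  (c) $1-2/p_l=l^{-1/4}$ and $r=2$.

When $r=\infty$, an $\ell_r$-sum means a $c_0$-sum. Put
$$M_l=2^{l^{1/6}},\qquad D_l=2^{l^{1/5}},\qquad \Lambda_l=2^{l^{1/2}},\qquad \eta_l=2^{-l/40}.$$
We use repeatedly that each of the sequences
$$l,\quad M_l,\quad D_l,\quad D_{l^2},\quad \Lambda_l,\quad 2^l$$
eventually exceeds every fixed power of its predecessor.

A *level* is an integer $l\ge l_0$, where $l_0$ is fixed and sufficiently large. The positive constants $C,c$ may change from line to line, and depend only on the chosen exponents.

We have $\theta_l:=1-2/p_l\ge l^{-1/4}$ at all levels. The inequality $\|a\|_{p_l}\le\|a\|_2^{1-\theta_l}\|a\|_\infty^{\theta_l}$ therefore gives
$$\|a\|_2\le A,\quad \|a\|_\infty\le\eta_lA\quad\Longrightarrow\quad\|a\|_{p_l}\le\Lambda_l^{-4}A.\tag{1}$$

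Let $H_l$ be Euclidean coordinate space of dimension $2^l$, with norm $|\cdot|$ and inner product linear in the first variable. Identify $H_{l+1}=H_l\oplus H_l$. For an $n\times n$ matrix $T$, let $\|T\|_{\rm op}$ be its Euclidean operator norm, and put
$$\tau(T)=\tfrac1n\operatorname{tr}T,\qquad \|T\|_{\rm hs}=\tau(T^*T)^{1/2},\qquad T^\circ=T-\tau(T)I.$$

For a Banach space $Z$, let $u_d(Z)$ be the infimum of the numbers $u$ with the following property: every operator $a:E\to Z$ with $\dim E\le d$ is a finite sum of rank-one operators $a_j:E\to Z$ such that
$$\Big\|\sum_j\epsilon_ja_j\Big\|\le u\|a\|\quad\text{whenever all }|\epsilon_j|\le1.$$

To bound $u_d(Z)$, it suffices to treat inclusions $E\subset Z$ with $E$ inside a given dense subspace. Indeed, a sufficiently small perturbation of $a$ is a sum of rank-one maps whose norms have small sum. By decomposing each coordinate separately, we also get
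$$u_d\Big(\big(\textstyle\sum_j Z_j\big)_r\Big)\le\sup_ju_d(Z_j).\tag{2}$$

## 3. The finite-dimensional blocks

In this section $n=2^l$. Let $\mathcal S_n$ be the set of $n\times n$ matrices with at most $n^{11/10}$ non-zero entries and with operator norm at most $n^{1/10}$. It contains $I$ and is closed under adjoints.

**Lemma 1.** *At every level there are real orthonormal bases $\mathcal B_{l,0},\dots,\mathcal B_{l,6}$ of $H_l$ with the following properties. Here $V$ is the orthogonal matrix converting $\mathcal B_{l,5}$-coordinates into $\mathcal B_{l,6}$-coordinates.*

*(B1) If $b,b'$ belong to different bases of level $l$, then $|\langle b,b'\rangle|\le n^{-1/4}$. If $b$ is a basis vector of level $l$ and $b'$ one of level $l-1$, the same bound holds for $|\langle b,(b',0)\rangle|$ and $|\langle b,(0,b')\rangle|$.*

*(B2) $\|y\|_1+\|Vy\|_1\ge c\sqrt n\,|y|$ for all $y$.*

*(B3) For all $A,B\in\mathcal S_n$, each of*
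$$\tau(AV^*BV)-\tau(A)\tau(B),\qquad\tau(AVBV),\qquad\tau(ABV)$$
*has modulus at most $2n^{-1/10}$.*

*Proof.* Proceed by induction on $l$. Take the new bases to be the rows of independent Haar-distributed matrices in $SO(n)$, so that $V$ is also Haar-distributed. We show that each property holds with probability tending to one, uniformly in the earlier choices.

(B1) There are $O(n^2)$ conditions. Each fails with probability at most $2e^{-\sqrt n/2}$, by the standard estimate for spherical caps.

(B2) This is Kashin's theorem, and we recall Szarek's argument [S1]. It suffices to consider real $y$. Let $N(y)=n^{-1/2}\|y\|_1\le|y|$ and $N_V(y)=\max(N(y),N(Vy))$. For normalized measure on the sphere,
$$\int N^{-n}=\frac{\operatorname{vol}(\sqrt nB_1^n)}{\operatorname{vol}(B_2^n)}\le e^n.$$
Thus $\mathbb E\int N_V^{-2n}\le e^{2n}$, and $\int N_V^{-2n}\le(2e^2)^n$ with probability at least $1-2^{-n}$.

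If $t$ is the minimum of $N_V$ on the sphere, then $N_V\le2t$ on a cap of radius $t$, which has measure at least $(t/3)^n$. Hence $(12t)^{-n}\le(2e^2)^n$, so $t\ge1/(24e^2)$.

(B3) We use concentration on $SO(n)$ [Me, Theorem 5.17]: if $F$ is $L$-Lipschitz for the unnormalized Hilbert–Schmidt metric, then
$$\mathbb P(|F-\mathbb EF|>t)\le4e^{-cnt^2/L^2},$$
with $c$ absolute.

Round the real and imaginary parts of the entries of the matrices in $\mathcal S_n$ to multiples of $n^{-3}$. This moves each matrix by at most $n^{-2}$ in operator norm, and produces $\exp(O(n^{11/10}\log n))$ matrices.

For rounded $A,B$, the three expressions are $8n^{-3/10}$-Lipschitz functions of $V$. Since $\mathbb EV_{ij}=0$ and $\mathbb EV_{ij}V_{i'j'}=\delta_{ii'}\delta_{jj'}/n$, their means are respectively
$$0,\qquad \tau(AB^{\mathsf T})/n=O(n^{-4/5}),\qquad 0.$$
A deviation larger than $n^{-1/10}$ has probability at most $4\exp(-cn^{7/5})$. A union bound finishes the proof. ∎

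Fix these bases. Let $Jy=(\langle y,b\rangle)_{b\in\mathcal B_{l,5}\cup\mathcal B_{l,6}}$. Let $R_l$ be $H_l$ with the norm
$$\|y\|_{R_l}=\max\{|y|,\ \Lambda_l\|Jy\|_{p_l}\}.$$

**Lemma 2.** *Every operator $T$ on $R_l$ satisfies $\|T^\circ\|_{\rm hs}\le7\Lambda_l^{-1}\|T\|$. Consequently, for operators $T,T'$ on $R_l$,*
$$|\tau(T'T)-\tau(T')\tau(T)|\le49\Lambda_l^{-2}\|T'\|\|T\|.$$

*Proof.* Drop the index $l$ and use $\mathcal B_{l,5}$-coordinates, so that $Jy=(y,Vy)$. Assume $\|T\|\le1$. Then $\|T\|_{\rm op}\le\sqrt2\Lambda$, and the matrix $JTJ^*=(\langle Tb',b\rangle)_{b,b'}$ has operator norm at most $3\Lambda$.

Let $S$ be obtained from this matrix by replacing all entries of modulus at most $\eta$ by zero. Each row and column of $S$ has at most $9\Lambda^2\eta^{-2}$ non-zero entries, and has $\ell_1$-norm at most $L:=9\Lambda^2/\eta$. By Schur's test, $\|S\|_{\rm op}\le L$. Hence the four $n\times n$ blocks $S_{ij}$ belong to $\mathcal S_n$.

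*Step 1: every row of $JT-SJ$ has Euclidean norm at most $2/\Lambda$.* Row $b$ is the functional $\langle\cdot,z\rangle$, where
$$\xi=T^*b,\qquad\Omega=\{b':|\langle\xi,b'\rangle|>\eta\},\qquad h=\sum_{b'\in\Omega}\langle\xi,b'\rangle b',\qquad z=\xi-h.$$
By (B1), $|\langle z,b'\rangle|\le Ln^{-1/4}\le\eta$ for $b'\in\Omega$, and $|\langle z,b'\rangle|\le2\eta$ for the other $b'$. In particular
$$|\langle z,h\rangle|\le L^2n^{-1/4}\le\Lambda^{-2}.$$
Also $|h|\le2|\xi|$, so $\|Jz\|_2\le6\Lambda$. Now (1) gives $\|z\|_R\le\max(|z|,\Lambda^{-1})$. Since $|\langle z,\xi\rangle|=|\langle Tz,b\rangle|\le\Lambda^{-1}\|z\|_R$, we obtain
$$|z|^2\le\Lambda^{-1}\max(|z|,\Lambda^{-1})+\Lambda^{-2}.$$
Thus $|z|\le2/\Lambda$.

*Step 2.* By Step 1, the matrices
$$T_1=S_{11}+S_{12}V,\qquad T_2=V^*(S_{21}+S_{22}V)$$
satisfy $\|T-T_i\|_{\rm hs}\le2/\Lambda$. Expanding,
$$\tau(T_2^*T_1)=\tau(S_{11}V^*S_{22}^*V)+\tau(S_{11}S_{21}^*V)+\tau(S_{21}^*VS_{12}V)+\tau(S_{12}S_{22}^*V),$$
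$$\tau(T_1)=\tau(S_{11})+\tau(S_{12}V),\qquad\tau(T_2^*)=\tau(S_{22}^*)+\tau(S_{21}^*V).$$
Since $|\tau(S_{ii})|\le3\Lambda$, property (B3) gives
$$|\tau((T_2^\circ)^*T_1^\circ)|=|\tau(T_2^*T_1)-\tau(T_2^*)\tau(T_1)|\le24\Lambda n^{-1/10}\le\Lambda^{-2}.$$
Therefore
$$\|T_1^\circ\|_{\rm hs}^2\le\|T_1^\circ-T_2^\circ\|_{\rm hs}^2+2\Lambda^{-2}\le18\Lambda^{-2},$$
and so $\|T^\circ\|_{\rm hs}\le7/\Lambda$.

The last assertion follows from $\tau(T'T)-\tau(T')\tau(T)=\tau(T'^\circ T^\circ)$ and Cauchy–Schwarz. ∎

**Lemma 3.** *For any Banach space $Z$ and operators $a:R_l\to Z$, $a':Z\to R_l$,*
$$|\tau(a'a)|\le C\Lambda_l^{-1}u_{2^l}(Z)\|a'\|\|a\|.$$

*Proof.* Assume $\|a\|,\|a'\|\le1$ and let $u>u_n(Z)$. Decomposing $a$ gives $a'a=\sum_j\langle\cdot,f_j\rangle g_j$. Choosing the multipliers $\epsilon_j$ suitably, we get
$$\sum_j|\langle y,f_j\rangle|\,|\langle g_j,b\rangle|\le u\Lambda_l^{-1}\|y\|_{R_l}\qquad(y\in H_l,\ b\in\mathcal B_{l,5}\cup\mathcal B_{l,6}).$$

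Let $y$ be a real Gaussian vector with covariance $I/n$. Then $\mathbb E\|Jy\|_2\le\sqrt2$, and fourth moments give $\mathbb E\|Jy\|_\infty\le(6/n)^{1/4}$. Hölder's inequality and the computation behind (1) yield $\mathbb E\|y\|_{R_l}\le2$. Also $\mathbb E|\langle y,f_j\rangle|\ge cn^{-1/2}|f_j|$.

By (B2), the average of $|\langle g_j,b\rangle|$ over $b$ is at least $cn^{-1/2}|g_j|$. Averaging over both $y$ and $b$ therefore gives
$$|\tau(a'a)|\le\frac1n\sum_j|f_j||g_j|\le Cu\Lambda_l^{-1}.\qquad∎$$

## 4. Linking the blocks

Fix a set of levels $\Gamma=\{k_1<k_2<\cdots\}$ with $k_{j+1}>k_j^2$. Regard the spaces $H_l$ as mutually orthogonal. For $\alpha\in\mathbb R^3$ and $b\in H_l$, write
$$\alpha\otimes b=(\alpha_0b,(\alpha_1b,\alpha_2b))\in H_l\oplus H_{l+1}.$$
Let $\alpha,\alpha'$ be unit vectors, $b\in\mathcal B_{l,i}$ and $b'\in\mathcal B_{l',i'}$, with $(l,i,b)\ne(l',i',b')$. By (B1),
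$$|\langle\alpha\otimes b,\alpha'\otimes b'\rangle|\le2\cdot2^{-l/4},\tag{3}$$
and this inner product is zero if $|l-l'|>1$.

Let $(\sigma_i,\sigma_i')$, $1\le i\le4$, be the four pairs of signs, and let $\rho_l=M_l/M_{l+1}\in[\frac12,1]$. Given $s\in[0,1]$ and $\Delta\subset\Gamma$, put
$$v_{l,i}=D_l(\rho_l^s,-\sigma_i,-\sigma_i')\quad(1\le i\le4),\qquad v_{l,5}=v_{l,6}=1_\Delta(l)(\Lambda_l,0,0),\qquad v_{l,0}=0.$$
For a finitely supported $x=(x_l)$ with $x_l\in H_l$, define
$$\nu_l(x)=\max\Big\{|x_l|,\ \big\|(\langle x,v_{l,i}\otimes b\rangle)_{1\le i\le6,\ b\in\mathcal B_{l,i}}\big\|_{p_l}\Big\},\qquad\|x\|=\|(\nu_l(x))_l\|_r.$$
Let $Y(s,\Delta)$ be the completion. By construction it is a closed subspace of
$$\Big(\sum_lH_l\oplus_\infty\ell_{p_l}^{\,6\cdot2^l}\Big)_r.\tag{4}$$

For $k\in\Delta$, the inclusion $\iota:R_k\to Y(s,\Delta)$ and the coordinate map $q:Y(s,\Delta)\to R_k$ satisfy
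$$q\iota=I,\qquad\|q\|\le1,\qquad\|\iota\|\le CD_k.\tag{5}$$

We also have a supply of bounded test vectors:
$$\|\alpha\otimes b\|\le C|\alpha|\qquad\text{if }b\in\mathcal B_{l,i}\text{ and }\alpha\perp v_{l,i}.\tag{6}$$
Indeed, only the seminorms $\nu_m$ with $|m-l|\le1$ contribute. The array in $\nu_m$ has $\ell_2$-norm at most $C\Lambda_m|\alpha|$, by Bessel's inequality. Its entries are at most $C\Lambda_m2^{-l/4}|\alpha|$, by (3) and the orthogonality assumption. Now apply (1).

For an operator $T$ between two of these spaces, let $\tau_l(T)$ be the normalized trace of the map $y\mapsto(Ty)_l$ on $H_l$.

**Lemma 4.** *Let $T:Y(s,\Delta)\to Y(t,\Delta')$ be bounded. The limit*
$$\varphi(T)=\lim_lM_l^{t-s}\tau_l(T)$$
*exists, and for every level $k$,*
$$|\tau_k(T)|+|\varphi(T)|\le C\|T\|,\qquad|\tau_k(T)-M_k^{s-t}\varphi(T)|\le CkD_k^{-1}\|T\|.\tag{7}$$
*Moreover, $\varphi(T)=0$ in each of the following cases: $t<s$; $t=s$ and $T$ is compact; $T$ is approximable.*

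*Proof.* The number $\tau_l(T)$ is the average of $\langle(Tb)_l,b\rangle$ over $b\in\mathcal B_{l,0}$. These vectors are uniformly bounded by (6), so $|\tau_l(T)|\le C\|T\|$. If $T$ is compact then $\tau_l(T)\to0$, because coordinates tend to zero uniformly on compact subsets of (4).

For $1\le i\le4$, put
$$\alpha_i=(2\rho_l^{-s},\sigma_i,\sigma_i'),\qquad\beta_i=(\rho_l^t,-\sigma_i,-\sigma_i').$$
By (6) in the domain and the definition of the norm in the range,
$$|\langle T(\alpha_i\otimes b),\beta_i\otimes b\rangle|\le CD_l^{-1}\|T\|\qquad(b\in\mathcal B_{l,i}).$$

View the compression of $T$ to $H_l\oplus H_{l+1}$ as a $3\times3$ matrix of operators on $H_l$. Averaging the inner product over $b$ replaces each block by its normalized trace. Averaging next over the four pairs of signs cancels the off-diagonal blocks. What remains is $2\rho_l^{t-s}\tau_l(T)-2\tau_{l+1}(T)$. Thus, with $\gamma=t-s$,
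$$|M_l^\gamma\tau_l(T)-M_{l+1}^\gamma\tau_{l+1}(T)|\le CM_l^\gamma D_l^{-1}\|T\|.$$
For all $|\gamma|\le1$, the sequence $l^2M_l^\gamma/D_l$ decreases for $l\ge l_0$. Hence $\sum_{l\ge k}M_l^\gamma/D_l\le2kM_k^\gamma/D_k$. This proves that the limit exists and gives the second estimate in (7). Taking $k=l_0$ bounds $\varphi$.

The first two vanishing statements follow from the first paragraph. For a rank-one operator $T=x^*(\cdot)x$,
$$|\tau_l(T)|=2^{-l}|x^*(x_l)|\le C2^{-l}\Lambda_l\|x^*\|\|x\|,$$
so $\varphi(T)=0$. The third statement follows by linearity and continuity. ∎

**Lemma 5.** *If $s<t$ and $\Delta'\subset\Delta$, the formula $(Ux)_l=M_l^{s-t}x_l$ defines a compact operator $U:Y(s,\Delta)\to Y(t,\Delta')$ with $\varphi(U)=1$.*

*Proof.* Since $\rho_l^tM_l^{s-t}=\rho_l^sM_{l+1}^{s-t}$,
$$\langle Ux,(\rho_l^t,-\sigma_i,-\sigma_i')\otimes b\rangle=M_{l+1}^{s-t}\langle x,(\rho_l^s,-\sigma_i,-\sigma_i')\otimes b\rangle.$$
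So $\nu_l(Ux)\le M_l^{s-t}\nu_l(x)$, each seminorm being taken in its own space. The image of the unit ball is therefore bounded and has uniformly small tails in (4), so it is relatively compact. Finally, $\tau_l(U)=M_l^{s-t}$. ∎

The next lemma, combined with Lemma 3, will show that the rest of the space contributes almost nothing to the trace of a product on $R_k$.

**Lemma 6.** *Let $\Sigma$ be a set of levels, and let $Z$ be the closed span of $\{H_l:l\in\Sigma\}$ in $Y(s,\Delta)$. If $k\in\Gamma$ and $k\notin\Sigma\cap\Delta$, then*
$$u_{2^k}(Z)\le CD_{k^2}.$$

*Proof.* Replace the first entry of $v_{l,i}$ by zero if $l\notin\Sigma$, and its last two entries by zero if $l+1\notin\Sigma$. This does not change the seminorms $\nu_l$ on $Z$.

Write the remaining non-zero vectors $v_{l,i}\otimes b$ as $w_ff$, where $|f|=1$, $w_f>0$ and $f$ runs through a set $\mathcal F_l\subset Z$. Each $\mathcal F_l$ is a union of at most six orthonormal systems. The weights satisfy
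$$w_f\le2\Lambda_l\quad(f\in\mathcal F_l),\qquad w_f\le2D_{k^2}\quad(f\in\mathcal F_l,\ l\le k^2).$$
For the second bound, note that $l\in\Sigma\cap\Delta$ and $l\le k^2$ force $l<\sqrt k$, and then $\Lambda_l\le2^{k^{1/4}}\le D_{k^2}$.

Let $E\subset Z$ consist of finitely supported vectors, with $\dim E\le2^k$. Put $E_l=\{x_l:x\in E\}$. For $l>k^2$, let $\Omega_l$ be the set of $f\in\mathcal F_l$ whose orthogonal projection onto $E_l\oplus E_{l+1}$ has length greater than $\eta_l$. For $l\le k^2$, put $\Omega_l=\emptyset$. By Bessel's inequality,
$$|\Omega_l|\le6\cdot2^{k+1}\eta_l^{-2}\le12\Lambda_l2^{l/20}\qquad(l>k^2).\tag{8}$$
The set $\Omega=\bigcup_l\Omega_l$ is finite.

Let $(e_j)$ be the union of orthonormal bases of the spaces $E_l$. The inclusion $E\subset Z$ has the rank-one decomposition
$$x=\sum_j\langle x,e_j\rangle\Big(e_j-\sum_{f\in\Omega}\langle e_j,f\rangle f\Big)+\sum_{f\in\Omega}\langle x,f\rangle f.$$
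Multiply its terms by scalars $\epsilon_j,\epsilon_f$ of modulus at most one. The result is
$$z=y+\sum_{f\in\Omega}\gamma_ff,\qquad\gamma_f=\epsilon_f\langle x,f\rangle-\langle y,f\rangle,$$
where $y=\sum_j\epsilon_j\langle x,e_j\rangle e_j$. Note that $y_l\in E_l$ and $|y_l|\le|x_l|$. We must estimate $\|z\|$.

Put $a_l=\sum_{m=l-1}^{l+2}|x_m|$, with $x_{l_0-1}=0$. Bessel's inequality gives
$$\sum_{f\in\Omega_{l-1}\cup\Omega_l\cup\Omega_{l+1}}|\gamma_f|^2\le Ca_l^2,\qquad|z_l|+|z_{l+1}|\le Ca_l.$$
For $l\le k^2$ it follows at once that $\nu_l(z)\le CD_{k^2}a_l$.

Now let $l>k^2$. Put $d_g=\langle z,g\rangle-\epsilon_g\langle x,g\rangle$ for $g\in\Omega_l$, and $d_g=\langle z,g\rangle$ for $g\in\mathcal F_l\setminus\Omega_l$. Then $\|(d_g)\|_2\le Ca_l$, and
$$d_g=1_{\{g\notin\Omega_l\}}\langle y,g\rangle+\sum_{f\in\Omega\setminus\{g\}}\gamma_f\langle f,g\rangle.$$
By the definition of $\Omega_l$, together with (3) and (8),
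$$|d_g|\le Ca_l\big(\eta_l+\Lambda_l2^{l/20}2^{-l/4}\big)\le C\eta_la_l.$$
By (1), $\|(w_gd_g)\|_{p_l}\le Ca_l$. Hence $\nu_l(z)\le\nu_l(x)+Ca_l$.

Since $\|(a_l)\|_r\le4\|x\|$, the two estimates give $\|z\|\le CD_{k^2}\|x\|$. ∎

## 5. Almost multiplicative traces

Write $|\cdot|_{\max}$ for the largest modulus of an entry of a matrix.

**Lemma 7.** *Let $X$ be a Banach space. Suppose that for every $k\in\Gamma$ there are operators $\iota_j:R_k\to X$ and $q_j:X\to R_k$, for $1\le j\le N_k$ with $1\le N_k\le k$, such that*
$$q_i\iota_j=\delta_{ij}I,\qquad\|q_j\|\le1,\qquad\|\iota_j\|\le CD_k,\qquad u_{2^k}\Big(\bigcap_j\ker q_j\Big)\le CD_{k^2}.\tag{9}$$
*Put $\Theta_k(T)=(\tau(q_iT\iota_j))_{i,j}$. Then for all bounded operators $S,T$ on $X$,*
$$|\Theta_k(ST)-\Theta_k(S)\Theta_k(T)|_{\max}\le C\Lambda_k^{-1/2}\|S\|\|T\|.\tag{10}$$
*Suppose in addition that*
$$|\Theta_k(T)|_{\max}\le CkD_k^{-1}\|T\|\qquad(T\in\mathcal A(X),\ k\in\Gamma).\tag{11}$$
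*Then $\mathcal A(X)^{[m+1]}\ne\mathcal A(X)^{[m]}$ for every $m\ge1$.*

*Proof.* The projection $\Pi=\sum_h\iota_hq_h$ has norm at most $CkD_k$ and kernel $\bigcap_h\ker q_h$. We have
$$q_iST\iota_j=\sum_h(q_iS\iota_h)(q_hT\iota_j)+q_iS(I-\Pi)T\iota_j.$$
Apply Lemma 2 to each term of the sum. Apply Lemma 3 to the last term, which factors through $\ker\Pi$. The left side of (10) is then at most
$$C\big(kD_k^2\Lambda_k^{-2}+kD_k^2D_{k^2}\Lambda_k^{-1}\big)\|S\|\|T\|,$$
which proves (10).

Assume (11). By (10) and induction on $m$, approximable operators $T_1,\dots,T_m$ satisfy
$$|\Theta_k(T_1\cdots T_m)|_{\max}\le C_m(k^2/D_k)^m\|T_1\|\cdots\|T_m\|,$$
with $C_m$ independent of $k$.

The finite-rank projection $P_k=\iota_1q_1$ has $\Theta_k(P_k)_{11}=1$, so
$$\|P_k\|_{[m+1]}\ge C_{m+1}^{-1}(D_k/k^2)^{m+1}.$$
On the other hand, $P_k=P_k^m$ gives $\|P_k\|_{[m]}\le(CD_k)^m$. The ratio of these norms tends to infinity along $\Gamma$. By the open mapping theorem, the Banach spaces $\mathcal A(X)^{[m+1]}\subset\mathcal A(X)^{[m]}$ are different. ∎

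## 6. Proof of Theorem A

For $j\ge1$, put $s_j=1-1/j$ and $Y_j=Y(s_j,\Gamma\cap[j,\infty))$. Define
$$X=\Big(\sum_{j\ge1}Y_j\Big)_r.$$

**Geometry.** We use (4). In case (a), finite-dimensional Euclidean spaces embed uniformly into $\ell_p$, so $X$ embeds into $\ell_p$. In case (b), all finite-dimensional spaces embed uniformly into $c_0$, so $X$ embeds into $c_0$. This suffices, because (i)–(iii) are isomorphic invariants.

In case (c), $X$ embeds into an $\ell_2$-sum of Euclidean spaces and of copies of the spaces $\ell_{p_l}^{6\cdot2^l}$, where $2<p_l\le4$. This sum is superreflexive and has type 2. It has cotype $2+\varepsilon$, because the summands with $p_l>2+\varepsilon$ have bounded dimension.

**Proof of (ii).** Let $T_{ij}:Y_j\to Y_i$ be the entries of a bounded operator $T$ on $X$. For $k\in\Gamma$, the maps (5) for $Y_1,\dots,Y_k$ give operators $\iota_j,q_j$. They satisfy (9), by Lemma 6 and (2), and $\Theta_k(T)_{ij}=\tau_k(T_{ij})$. Lemma 4 gives (11). So (ii) follows from Lemma 7.

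**Proof of (i).** Define the infinite matrix $\Phi(T)=(\varphi(T_{ij}))_{i,j\ge1}$. By Lemma 4, its entries are continuous linear functionals of $T$. It is lower triangular, and it is strictly lower triangular if $T$ is compact.

We claim that $\Phi$ is multiplicative. Let
$$\Psi_k(T)=\big(M_k^{s_j-s_i}\Phi(T)_{ij}\big)_{i,j\le k}.$$
By (7), the entries of $\Theta_k(T)$ and $\Psi_k(T)$ are bounded by $C\|T\|$, and
$$|\Theta_k(T)-\Psi_k(T)|_{\max}\le CkD_k^{-1}\|T\|.\tag{12}$$
Together with (10), this gives
$$|\Psi_k(ST)-\Psi_k(S)\Psi_k(T)|_{\max}\le Ck^2D_k^{-1}\|S\|\|T\|.$$
Fix $i,j$ and take $k\in\Gamma$ with $k\ge i,j$. By triangularity, the last estimate implies
$$|\Phi(ST)_{ij}-(\Phi(S)\Phi(T))_{ij}|\le Ck^2M_kD_k^{-1}\|S\|\|T\|.$$
The right side tends to zero as $k\to\infty$, which proves the claim.

A product of $m+1$ strictly lower triangular matrices has zero $m$-th subdiagonal. Hence each functional
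$$\psi_j(T)=\Phi(T)_{j+m,j}\qquad(j\ge1)$$
vanishes on $\overline{\mathcal K(X)^{[m+1]}}$.

Let $U_j:Y_j\to Y_{j+1}$ be the compact operator of Lemma 5, regarded as an operator on $X$. Then $\Phi(U_j)$ is the matrix unit in position $(j+1,j)$. So the operators $U_{j+m-1}\cdots U_j\in\mathcal K(X)^{[m]}$ satisfy
$$\psi_i(U_{j+m-1}\cdots U_j)=\delta_{ij}.$$
They are therefore linearly independent modulo $\overline{\mathcal K(X)^{[m+1]}}$.

**Proof of (iii).** Let $S,T$ be compact, of norm at most one. The first row of $\Phi(S)$ vanishes, and so does $\Phi(T)_{11}$. Also $s_h-s_1\ge\frac12$ for $h\ge2$. By (12), for all $h\le k$,
$$|\Theta_k(S)_{1h}|\le CkD_k^{-1},\qquad|\Theta_k(T)_{h1}|\le CM_k^{-1/2}.$$
By (10), $|\Theta_k(ST)_{11}|\le Ck^2D_k^{-1}M_k^{-1/2}$.

Consequently the projection $P_k=\iota_1q_1$ has norm at least $cD_kM_k^{1/2}/k^2$ in $\mathcal K(X)^{[2]}$, while $\|P_k\|\le CD_k$. An inclusion $\mathcal A(X)\subset\mathcal K(X)^{[2]}$ would be bounded by the closed graph theorem. This is impossible, since $M_k^{1/2}/k^2\to\infty$. ∎

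## 7. Proof of Theorem B

We work in case (b).

**The summands.** Fix $k\in\Gamma$ and let $Y=Y(0,\{k\})$. Let $P$ be the coordinate projection of $Y$ onto $H_k$, and put $\kappa=\|I-P\|^{-1}$. For $N>k$, let
$$F_N=\bigoplus_{l\le N}H_l\subset Y,\qquad F_N'=F_N\cap\ker P.$$
Let $G_k$ be the space of norm-convergent sequences $g=(g_N)_{N>k}$ with $g_N\in F_N'$. Give $W_k=H_k\oplus G_k$ the norm
$$\|(y,g)\|=\max\Big\{\big\|y+\lim_Ng_N\big\|_Y,\ \kappa\sup_N\|g_N\|_Y\Big\}.$$
For fixed $k$, this norm is equivalent to $|y|+\sup_N\|g_N\|$. The finite-rank projections
$$(y,g)\mapsto\big(y,(g_{k+1},\dots,g_{N-1},g_N,g_N,\dots)\big)$$
converge strongly to the identity. So $W_k$ has the AP. Hence so does
$$W=\Big(\sum_{k\in\Gamma}W_k\Big)_{c_0},$$
and $\mathcal K(W)=\mathcal A(W)$.

Define the contraction $Q:W_k\to Y$ by $Q(y,g)=y+\lim g_N$. For $x\in F_N$, put
$$L_Nx=\big(Px,(0,\dots,0,x-Px,x-Px,\dots)\big),$$
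where the constant part starts at index $N$. By the choice of $\kappa$, the map $L_N:F_N\to W_k$ is a linear isometry, and $QL_Nx=x$. In particular $Q$ is a metric quotient map.

**$W$ embeds into $c_0$.** The kernel of $Q$ is isometric to $(\sum_NF_N')_{c_0}$. So there is an operator $A:\ker Q\to c_0$ with $\|w\|\le\|Aw\|\le2\|w\|$.

Sobczyk's theorem says that a $c_0$-valued operator on a subspace of a separable space extends to the whole space with at most twice the norm. Thus $A$ extends to $\tilde A:W_k\to c_0$ with $\|\tilde A\|\le4$. Since $\operatorname{dist}(w,\ker Q)=\|Qw\|$,
$$\|w\|\le\|\tilde Aw\|+5\|Qw\|\qquad(w\in W_k).$$
By (4), $Y$ embeds into $c_0$ with constant 2. So the spaces $W_k$ embed into $c_0$ uniformly, and $W$ embeds into $c_0$.

**Verification of (9).** Take $N_k=1$. Let $\iota_1y=(y,0)\in W_k$, and let $q_1$ select the $H_k$-component of the $W_k$-coordinate. By (5), $\|q_1\|\le1$ and $\|\iota_1\|\le CD_k$.

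Consider the subspace of $W_k$ on which $g$ is constant from index $N$ onwards. Since $\kappa\|g_N\|\le\|y+g_N\|$, the map
$$(y,g)\mapsto(y+g_N,\kappa g_{k+1},\dots,\kappa g_{N-1})$$
identifies it isometrically with
$$F_N\oplus_\infty F_{k+1}'\oplus_\infty\cdots\oplus_\infty F_{N-1}'.$$
Imposing $y=0$ replaces $F_N$ by $F_N'$. These subspaces increase with $N$, and their unions are dense in $W_k$ and in $0\oplus G_k$ respectively. Lemma 6 and (2) therefore give
$$u_{2^h}(W_k)\le CD_{h^2}\quad(h\in\Gamma,\ h\ne k),\qquad u_{2^k}(0\oplus G_k)\le CD_{k^2}.$$
The kernel of $q_1$ is the $c_0$-sum of $0\oplus G_k$ and the spaces $W_h$ with $h\ne k$. Exchanging the roles of $h$ and $k$ in the first estimate and using (2), we get $u_{2^k}(\ker q_1)\le CD_{k^2}$.

**Verification of (11).** It suffices to consider a finite-rank operator $T$ on $W$. Let $T_k$ be its compression to $W_k$, and fix a free ultrafilter $\mathcal U$ on the positive integers. For finitely supported $x\in Y$, put
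$$\widehat Tx=\lim_{N\to\mathcal U}QT_kL_Nx.$$
The limit exists, because these vectors are defined for large $N$ and are bounded in the finite-dimensional space $QT_k(W_k)$. So $\widehat T$ extends to a finite-rank operator on $Y$ with $\|\widehat T\|\le\|T\|$.

For $y\in H_k$ we have $L_Ny=(y,0)$, and therefore $\tau_k(\widehat T)=\Theta_k(T)$. Lemma 4 gives
$$|\Theta_k(T)|\le CkD_k^{-1}\|T\|.$$

Lemma 7 now shows that $\mathcal A(W)^{[m+1]}\ne\mathcal A(W)^{[m]}$ for every $m$. Since $\mathcal K(W)=\mathcal A(W)$, this proves Theorem B. ∎
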